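\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Si}{\Sigma}
\newcommand{\hSi}{\widehat{\Sigma}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
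\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[The group algebra in Integral TQFT]
{The image of the group algebra in Integral TQFT and the lattice of the doubled surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gilmer and Masbaum determined the image of the group algebra of the extended mapping class group acting on the Integral $\SO(3)$-TQFT lattice of a surface with at most one boundary component. We give a short proof of their theorem. It rests on the observation that the lattice of the doubled surface is the regular representation of this image, when all boundary colors are taken together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\geq 5$ be a prime and $\zeta_p$ a primitive $p$-th root of unity. The Witten-Reshetikhin-Turaev $\SO(3)$-TQFT at $\zeta_p$ provides finite-dimensional representations of centrally extended mapping class groups \cite{BHMV}. For closed surfaces they are irreducible, by an argument which Roberts \cite{Ro} gave for $\SU(2)$. The Integral TQFT of Gilmer \cite{Gi} and Gilmer and Masbaum \cite{GM1} supplies invariant lattices over $\BZ[\zeta_p]$, so one may ask what becomes of irreducibility modulo a prime ideal. For surfaces with at most one boundary component, Gilmer and Masbaum \cite{GM4} settled this by computing the image of the group algebra exactly. It consists of all $2\times 2$ block matrices whose upper right block is divisible by $1-\zeta_p$. This theorem underlies their later work on modular representations of symplectic groups \cite{GM5}.

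The proof in \cite{GM4} describes the image by links in a cylinder, changes the cylinder by surgery into a connected sum of handlebodies, and then computes the matrices of a spanning set of operators, using the Hopf pairing and the orthogonal bases of \cite{GM2}. We know of no other proof. Later irreducibility and surjectivity theorems, such as those of \cite{KS} and \cite{DGS}, concern characteristic different from $p$, where the block structure is invisible.

The purpose of this paper is to give a proof in which no matrix of an operator is computed. We let the Dehn twists of a one-holed surface of genus $g$ act on the lattice of its double, the closed surface of genus $2g$. The double bounds a handlebody in two evident ways. One of them shows that the lattice is a cyclic module. The other splits it into copies of two explicit lattices for each boundary color. A count of dimensions then forces the image of the group algebra to be the whole stabilizer of these lattices. The results we quote are listed in \S\ref{sec.skein}, and \S\ref{sec.further} says which ideas are shared with \cite{GM4}.

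\section{Statement of the results}\label{sec.results}

We write
$$\BO=\BZ[\zeta_p],\qquad K=\BQ(\zeta_p),\qquad h=1-\zeta_p,\qquad d=(p-1)/2~.$$
Thus $\BO/h\BO=\BF_p$, and the difference of two distinct $p$-th roots of unity is $h$ times a unit of $\BO$.

Let $S$ be a compact connected oriented surface of genus $g$ with one boundary component. Let $\tG$ be the central extension by $\BZ$ of its mapping class group which is called $\tG^{++}$ in \cite{GM3,GM4}. For $0\leq c\leq d-1$, let $\Si_g(2c)$ be $S$ capped off by a disk containing a banded point colored $2c$. Integral TQFT assigns to it a free $\BO$-module $\BS_c=\BS(\Si_g(2c))$ with an action of $\tG$. (If $p\equiv 1\pmod 4$, this is the lattice $\BS_p^+$ of \cite[\S13]{GM1}.) We put $V_c=\BS_c\otimes_\BO K$.

\begin{conv}
Points and edges colored zero may be erased, so that $c=0$ is the case of a closed surface. We assume $g\geq 1$, since in genus zero the lattices have rank at most one and there is nothing to prove.
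\end{conv}

A \emph{lollipop tree} $T$ of genus $g$ is obtained from a planar uni-trivalent tree with $g+1$ ends by attaching a loop to each of $g$ ends. The edges of the tree which meet the loops are the \emph{sticks}, and the edge at the remaining end is the \emph{trunk}. A \emph{coloring} of $T$ labels its edges by elements of $\{0,\ldots,p-2\}$, so that the loops have colors at most $d-1$, and the colors $i,j,k$ at each trivalent vertex satisfy
$$i+j+k\equiv 0 \pmod 2,\qquad |i-j|\leq k\leq i+j,\qquad i+j+k\leq 2p-4~.$$
(These are the small admissible colorings of \cite{GM1}.) All colors except those of the loops are then even. We denote the color of the $i$-th stick by $2a_i$ and that of the $i$-th loop by $a_i+b_i$. The lattice $\BS_c$ has a basis $\{\bb_\sigma\}$, recalled in \S\ref{sec.skein}, indexed by the colorings $\sigma$ with trunk color $2c$.

\begin{de}
For a coloring $\sigma$ with trunk color $2c$, put $c(\sigma)=c$ and define integers $n(\sigma)$ and $\ep(\sigma)\in\{0,1\}$ by
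\begin{equation}\label{def.n}
a_1+\cdots+a_g=c+2n(\sigma)+\ep(\sigma)~.
\end{equation}
The coloring is \emph{even} if $\ep(\sigma)=0$, and \emph{odd} if $\ep(\sigma)=1$.
\end{de}

Every $c$ admits an even coloring: take $(a_i)=(c,0,\ldots,0)$ and all $b_i=0$. Sorting the basis by parity gives $\BS_c=\BS_c^{ev}\oplus\BS_c^{odd}$. In terms of this splitting, define a subring of $\End_\BO(\BS_c)$ by
\begin{equation*}
\Lambda_c=
\left[
\begin{array}{c|c}
\End_\BO(\BS_c^{ev}) & h\Hom_\BO(\BS_c^{odd},\BS_c^{ev})\\ \hline
\Hom_\BO(\BS_c^{ev},\BS_c^{odd}) & \End_\BO(\BS_c^{odd})
\end{array}\right].
\end{equation*}

\begin{thm}\label{main}
The image of $\BO[\tG]$ in $\prod_{c=0}^{d-1}\End_\BO(\BS_c)$ is $\prod_{c=0}^{d-1}\Lambda_c$. In particular, for each $c$ its image in $\End_\BO(\BS_c)$ is $\Lambda_c$.
\end{thm}

The second sentence is the theorem of Gilmer and Masbaum \cite[Theorem~2.4]{GM4}. The proof, which occupies \S\ref{sec.skein}--\ref{sec.proof}, treats all colors at once and so gives the first sentence as well.

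Let $F_c=\BS_c/h\BS_c$, and let $F_c^{odd}\subset F_c$ be the image of $\BS_c^{odd}$.

\begin{cor}\label{cor}
\textup{(i)} The subrepresentations of $F_c$ are $0$, $F_c^{odd}$ and $F_c$. One has $F_c^{odd}=0$ exactly when $g=1$ or $(g,c)=(2,0)$. In all other cases $F_c$ has two irreducible factors.

\textup{(ii)} The non-zero representations among the $F_c^{odd}$ and $F_c/F_c^{odd}$, for $0\leq c\leq d-1$, are pairwise non-isomorphic.

\textup{(iii)} For every homomorphism from $\BO$ to a field $k$ of characteristic $\neq p$, the representation $\BS_c\otimes_\BO k$ is irreducible.
\end{cor}

Parts (i) and (iii) are in \cite{GM4}. Part (ii) can also be read off from the highest weights found in \cite{GM5}.

\section{Proof of Corollary~\ref{cor} from Theorem~\ref{main}}

Modulo $h$, the ring $\Lambda_c$ acts as the algebra of all endomorphisms of $F_c$ preserving $F_c^{odd}$. Such an endomorphism can take a non-zero vector of $F_c^{odd}$ to any vector of $F_c^{odd}$, and a vector outside $F_c^{odd}$ to any vector at all. This gives the list of subrepresentations. If $g=1$ then $a_1=c$, and if $(g,c)=(2,0)$ then $a_1=a_2$, so in these cases no coloring is odd. Otherwise there is an odd coloring, with $(a_i)=(c,1,0,\ldots,0)$ if $c>0$ and $(a_i)=(1,1,1,0,\ldots,0)$ if $c=0$. This proves (i).

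The projections of $\bigoplus_c\BS_c$ onto its summands $\BS_c^{ev}$ and $\BS_c^{odd}$ belong to $\prod_c\Lambda_c$. Each acts as the identity on one representation in (ii) and as zero on the others, which proves (ii). In (iii), the image of $h$ in $k$ is non-zero since $h$ divides $p$, so $k[\tG]$ maps onto $\End_k(\BS_c\otimes_\BO k)$. \qed

\section{Skein-theoretic description of the representation}\label{sec.skein}

We use the Kauffman bracket at $A=-\zeta_p^{d+1}$. Note that
\begin{equation}\label{eq.A}
A\equiv -1 \pmod h,\qquad A-A^{-1}=-A^{-1}h~.
\end{equation}
Thicken $T$ to a handlebody $H\subset S^3$ with boundary $\Si_g(2c)$, the trunk ending at the banded point. Then $V_c$ is the skein module of $H$ over $K$, relative to the colored point, modulo the skeins which evaluate to zero in $S^3$ against every skein in the complement of $H$ (see \cite{BHMV} and \cite[\S2]{GM1}).

Let $z$ be the core of a solid torus, and let $v=h^{-1}(z+2)$. For a banded link $L$, we denote by $L(v)$ the result of coloring every component of $L$ by $v$ and expanding multilinearly. A simple closed curve $\gamma\subset S$, banded along $S$ and pushed slightly into $H$, can be added to any skein. This defines an operator $z_\gamma$ on $V_c$, and we put $v_\gamma=h^{-1}(z_\gamma+2)$.

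We quote three facts. They hold in every genus and for every lollipop tree, and they describe the lattice, the basis and the action appearing in Theorem~\ref{main}.

\medskip
\noindent\textbf{(F1) The lattice} \cite[Proposition~2.2 and \S13]{GM1}. \emph{The lattice $\BS_c\subset V_c$ is invariant under $\tG$. For a closed surface, it is the $\BO$-span of the $L(v)$, where $L$ runs through the banded links in $H$, including the empty link $\emptyset$.}

\smallskip
The spanning set in \cite{GM1} also allows ordinary colored graphs next to $L(v)$. These add nothing, because the Jones-Wenzl idempotents are defined over $\BO$ and $z=hv-2$.

\medskip
\noindent\textbf{(F2) The basis} \cite[Theorem~4.1 and \S13]{GM1}. \emph{For a coloring $\sigma$, let $\bg_\sigma$ be the graph $T$ colored by $\sigma$, except that the $i$-th loop is colored $a_i$ and is accompanied by $b_i$ parallel circles colored $v$. Then the vectors}
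$$\bb_\sigma=h^{-n(\sigma)}\,\bg_\sigma\qquad (c(\sigma)=c)$$
\emph{form an $\BO$-basis of $\BS_c$.}

\medskip
\noindent\textbf{(F3) The action} \cite{BHMV}, \cite[\S11]{GM3}. \emph{The operator $z_\gamma$ is diagonalizable, with eigenvalues among the numbers}
$$\lambda_j=-\zeta_p^{\,j+1}-\zeta_p^{-j-1}\qquad(0\leq j\leq d-1)~.$$
\emph{The Dehn twist about $\gamma$ has a lift to $\tG$ which acts, for every $c$, as multiplication by}
$$\mu_j=\zeta_p^{(d+1)j(j+2)}$$
\emph{on the $\lambda_j$-eigenspace. The generator of the central subgroup $\BZ$ acts as $\zeta_p^{-6}$.}

\medskip
We denote the action of this lift by $t_\gamma$. Dehn twists generate the mapping class group and $t_\gamma^p=1$, so the image of $\BO[\tG]$ is the $\BO$-algebra generated by the $t_\gamma$.

\begin{lem}\label{lem.tv}
There are polynomials $P,Q\in\BO[x]$, depending only on $\zeta_p$, such that $t_\gamma=P(v_\gamma)$ and $v_\gamma=Q(t_\gamma)$ for all $g$, $c$ and $\gamma$.
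\end{lem}

\begin{proof}
Put $\nu_j=h^{-1}(\lambda_j+2)\in\BO$. By (F3), we need $P(\nu_j)=\mu_j$ and $Q(\mu_j)=\nu_j$ for $0\leq j\leq d-1$.

Take $g=1$ and $c=0$, and let $\ell$ be the longitude. By (F2), the vectors $v_\ell^b\,\emptyset$ with $0\leq b\leq d-1$ are a basis of the lattice. Hence $t_\ell\,\emptyset=P(v_\ell)\,\emptyset$ for some $P\in\BO[x]$, and $t_\ell=P(v_\ell)$ because $t_\ell$ commutes with $v_\ell$. A diagonalizable operator with a cyclic vector has simple eigenvalues, so all $d$ numbers $\nu_j$ are eigenvalues of $v_\ell$. Thus $P(\nu_j)=\mu_j$ for all $j$.

Consider the Vandermonde matrices $M=(\mu_j^k)$ and $N=(\nu_j^k)$, where $0\leq j,k\leq d-1$. Reducing the powers of $P$ modulo $\prod_j(x-\nu_j)$ gives $M=NU$ for a matrix $U$ over $\BO$. The $\mu_j$ are distinct $p$-th roots of unity, as the squares $(j+1)^2$ are distinct modulo $p$. Moreover
$$\nu_i-\nu_j=-h^{-1}\zeta_p^{-i-1}(1-\zeta_p^{\,i+j+2})(1-\zeta_p^{\,i-j})~.$$
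So for $i\neq j$, both $\mu_i-\mu_j$ and $\nu_i-\nu_j$ are $h$ times a unit, and $\det U$ is a unit. The column $k=1$ of the equation $N=MU^{-1}$ now provides $Q$.
\end{proof}

\section{$v$-colored links in a thickened surface}\label{sec.links}

The skein module of $S\times\I$ over $K$ is an algebra under stacking. Let $R$ be its $\BO$-subalgebra generated by the elements $\gamma(v)$, where $\gamma$ is a simple closed curve in $S$.

\begin{prop}\label{prop.links}
For every banded link $L\subset S\times\I$, one has $L(v)\in R$.
\end{prop}

\begin{proof}
Write $\#L$ for the number of components. We first show that the uncolored link satisfies
\begin{equation}\label{eq.aug}
L\in(-2)^{\#L}+hR~,
\end{equation}
by induction on the number of crossings of a diagram on $S$. A diagram without crossings is a product of curves $\gamma=-2+h\gamma(v)$, and (\ref{eq.aug}) is clear. Otherwise $L=AL_0+A^{-1}L_\infty$, where $L_0$ and $L_\infty$ are the smoothings of one crossing. The numbers $\#L,\#L_0,\#L_\infty$ are $m,m,m+1$ in some order, so that
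$$(-2)^{\#L}=-(-2)^{\#L_0}-(-2)^{\#L_\infty}~.$$
Since $A\equiv-1\pmod h$, this proves (\ref{eq.aug}).

We now use induction on $\#L$. For a knot, (\ref{eq.aug}) says exactly that $L(v)\in R$. Let $\#L\geq2$, and let $L'$ be obtained by switching a crossing between two different components of $L$. Both smoothings $L_0$ and $L_\infty$ of this crossing merge the two components, and
\begin{equation}\label{eq.switch}
L(v)-L'(v)=h^{-1}(A-A^{-1})\bigl(L_0(v)-L_\infty(v)\bigr)~.
\end{equation}
Indeed, expand $v=h^{-1}(z+2)$ on the components passing through the crossing. On each side the terms in which such a component is deleted cancel. What remains is $h^{-2}$ times the skein identity $L-L'=(A-A^{-1})(L_0-L_\infty)$, with all other components still colored $v$.

The right hand side of (\ref{eq.switch}) lies in $R$, by (\ref{eq.A}) and the induction hypothesis. We may therefore switch crossings until one component of $L$ lies above all the others. Then $L(v)$ is a product of two $v$-colored links with fewer components, and so lies in $R$.
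\end{proof}

Let $\hSi=\partial\hH$ be a closed surface of genus $2g$, with lattice $\hS=\BS(\Si_{2g}(0))$ and vector space $\hV=\hS\otimes_\BO K$.

\begin{cor}\label{cor.cyclic}
Let $S$ be embedded in $\hSi$. Then $\hS$ is generated by a single vector $\Omega$ as a module over the $\BO$-algebra generated by the $t_\gamma$ with $\gamma\subset S$.
\end{cor}

\begin{proof}
As $S\times\I$ is a handlebody of genus $2g$, we can identify it with $\hH$, preserving orientation. Let $S_1\subset\hSi$ correspond to $S\times\{1\}$. For $\gamma\subset S_1$, the operator $v_\gamma$ stacks $\gamma(v)$ on top of a skein. By (F1) and Proposition~\ref{prop.links}, the empty link generates $\hS$ under these $v_\gamma$. By Lemma~\ref{lem.tv}, it does so under the corresponding $t_\gamma$.

The complements of $S_1$ and $S$ in $\hSi$ are both one-holed surfaces of genus $g$, so an orientation-preserving diffeomorphism $f$ of $\hSi$ takes $S_1$ to $S$. A lift $\tilde f$ of $f$ acts as an automorphism of $\hS$. It conjugates $t_\gamma$ to the action of a lift of the twist about $f(\gamma)$, that is, to $t_{f(\gamma)}$ times a power of $\zeta_p$. We may thus take $\Omega=\tilde f(\emptyset)$.
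\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec.proof}

Take two copies of the lollipop tree $T$, join the ends of their trunks at a new vertex, and attach there a new trunk colored zero. This is a lollipop tree $\hT$ of genus $2g$. Its handlebody $\hH$ consists of two copies of $H$, glued along disks around their banded points. We regard $S$ as the part of $\hSi=\partial\hH$ which belongs to the first copy.

The colorings of $\hT$ are the unions $\sigma\cup\tau$ of two colorings of $T$ with $c(\sigma)=c(\tau)$. In particular,
\begin{equation}\label{eq.dim}
\dim\hV=\sum_{c=0}^{d-1}(\dim V_c)^2~.
\end{equation}
For a coloring $\tau$ of $T$ with $c(\tau)=c$, define
$$\iota_\tau:V_c\longrightarrow\hV,\qquad \iota_\tau(x)=h^{-c-\ep(\tau)}\;x\cup\bb_\tau~,$$
where $x$ is placed in the first copy of $H$ and $\bb_\tau$ in the second. This is well defined, because $\bb_\tau$ together with any skein outside $\hH$ is a skein outside the first copy of $H$. Define also a lattice in $V_c$ by
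$$M_\tau=\begin{cases}
\phantom{h}\BS_c^{ev}\oplus\BS_c^{odd} & \text{if $\tau$ is even,}\\
h\BS_c^{ev}\oplus\BS_c^{odd} & \text{if $\tau$ is odd.}
\end{cases}$$

\begin{lem}\label{lem.split}
The maps $\iota_\tau$, for all colorings $\tau$ of $T$, give an isomorphism
$$\bigoplus_\tau V_{c(\tau)}\ \cong\ \hV~.$$
It commutes with $t_\gamma$ for every $\gamma\subset S$, and it takes $\bigoplus_\tau M_\tau$ onto $\hS$.
\end{lem}

\begin{proof}
By construction $\iota_\tau$ commutes with $z_\gamma$ for $\gamma\subset S$. Hence it commutes with $t_\gamma=P(v_\gamma)$.

Let $c(\sigma)=c(\tau)=c$. Adding the equations (\ref{def.n}) for $\sigma$ and $\tau$, and recalling that the trunk of $\hT$ is colored zero, we find
$$n(\sigma\cup\tau)=n(\sigma)+n(\tau)+c+\ep(\sigma)\ep(\tau)~.$$
Since $\bg_{\sigma\cup\tau}=\bg_\sigma\cup\bg_\tau$, it follows that
$$\bb_{\sigma\cup\tau}=h^{-c-\ep(\sigma)\ep(\tau)}\;\bb_\sigma\cup\bb_\tau=
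\begin{cases}
\iota_\tau(h\bb_\sigma) & \text{if $\sigma$ is even and $\tau$ is odd,}\\
\iota_\tau(\bb_\sigma) & \text{otherwise.}
\end{cases}$$
So a basis of $\bigoplus_\tau M_\tau$ is mapped bijectively to the basis (F2) of $\hS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B=\prod_c\End_K(V_c)$. It contains the ring $\Lambda=\prod_c\Lambda_c$ and the image $\cE$ of $\BO[\tG]$. Using Lemma~\ref{lem.split}, let $B$ act on $\hV$ summand by summand. The generators $t_\gamma$ of $\cE$ then act as the twist operators of $\hSi$, so Corollary~\ref{cor.cyclic} reads
\begin{equation}\label{eq.cyclic}
\cE\,\Omega=\hS~.
\end{equation}

An element of $B$ maps $\hS$ into itself if and only if it maps every $M_\tau$ into itself. For a given $c$, an even $\tau$ imposes that the matrix on $V_c$ has entries in $\BO$. An odd $\tau$, which exists exactly when $\BS_c^{odd}\neq0$, imposes in addition that the block from $\BS_c^{odd}$ to $\BS_c^{ev}$ is divisible by $h$. Thus
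\begin{equation}\label{eq.stab}
\Lambda=\{X\in B\ |\ X\hS\subset\hS\}~.
\end{equation}

By (\ref{eq.cyclic}) and (\ref{eq.stab}) we have $\cE\subset\Lambda$, and then
$$\hS=\cE\,\Omega\subset\Lambda\,\Omega\subset\hS~,$$
so that $\cE\,\Omega=\Lambda\,\Omega$. The $K$-linear map $B\to\hV$, $X\mapsto X\Omega$, is surjective by (\ref{eq.cyclic}). Since $\dim B=\dim\hV$ by (\ref{eq.dim}), it is also injective. Therefore $\cE=\Lambda$.
\end{proof}

\begin{rem}
The proof shows that $X\mapsto X\Omega$ is an isomorphism of left $\cE$-modules from $\cE$ to $\hS$. In this sense the lattice of the double is the regular representation.
\end{rem}

\section{Further remarks}\label{sec.further}

The two preparatory statements are known, and we have reproved them in shorter form. Lemma~\ref{lem.tv} amounts to \cite[Proposition~4.4]{GM4}, and the use of Vandermonde determinants here goes back to Gilmer, Masbaum and van Wamelen \cite{GMW}. Proposition~\ref{prop.links} is the case of \cite[Proposition~5.2]{GM4} that we need, and the identity (\ref{eq.switch}) is the one in \cite[Lemma~5.1]{GM4}. The congruence (\ref{eq.aug}) replaces the computation by which knots are flattened there. It comes from the augmentation $L\mapsto(-2)^{\#L}$ used by Tsuji \cite{Ts}, who also proves a version of the proposition over $\BQ[A,A^{-1}]$.

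The idea of bringing in a lollipop basis of genus $2g$ is also from \cite{GM4}, where that basis indexes a spanning set of operators. Equation (\ref{eq.dim}) is an instance of the gluing axiom of TQFT, and splittings of the lattices along a separating curve are studied in \cite[\S11]{GM1} and used in \cite{GM5}.

What we believe to be new is to treat $\hS$ as a representation of $\tG$, and to deduce the theorem by comparing (\ref{eq.cyclic}) with (\ref{eq.stab}). This takes the place of the second and third steps of \cite[\S6]{GM4}. It removes the surgery argument, the Hopf pairing, the orthogonal bases of \cite{GM2}, the dual lattice and the evaluation of matrix coefficients. Even the invariance of $h\BS_c^{ev}\oplus\BS_c^{odd}$ is a consequence of Lemma~\ref{lem.split}. Finally, the proof in \cite{GM4} passes through auxiliary cobordisms, whose weights require a separate argument when $p\equiv1\pmod4$. Here only mapping classes act, and (F1)--(F3) hold over $\BZ[\zeta_p]$ for every $p\geq5$, so no such distinction arises.

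The Verlinde-type formulas of \cite{GM4} for the dimensions of the factors in Corollary~\ref{cor} are counts of even and odd colorings. They do not depend on how Theorem~\ref{main} is proved, and we have not rederived them.

\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} {\sc C. Blanchet, N. Habegger, G. Masbaum, P. Vogel.} Topological quantum field theories derived from the Kauffman bracket. {\em Topology} {\bf 34} (1995), 883--927.

\bibitem[DGS]{DGS} {\sc R. Detcherry, P. Godfard, R. Santharoubane.} On the density and surjectivity of $\SO(3)$-Witten-Reshetikhin-Turaev quantum representations. Preprint 2026, arXiv:2607.09633.

\bibitem[Gi]{Gi} {\sc P. M. Gilmer.} Integrality for TQFTs. {\em Duke Math. J.} {\bf 125} (2004), 389--413.

\bibitem[GM1]{GM1} {\sc P. M. Gilmer, G. Masbaum.} Integral lattices in TQFT. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 40} (2007), 815--844.

\bibitem[GM2]{GM2} {\sc P. M. Gilmer, G. Masbaum.} Integral TQFT for a one-holed torus. {\em Pacific J. Math.} {\bf 252} (2011), 93--112.

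\bibitem[GM3]{GM3} {\sc P. M. Gilmer, G. Masbaum.} Maslov index, lagrangians, mapping class groups and TQFT. {\em Forum Math.} {\bf 25} (2013), 1067--1106.

\bibitem[GM4]{GM4} {\sc P. M. Gilmer, G. Masbaum.} Irreducible factors of modular representations of mapping class groups arising in Integral TQFT. {\em Quantum Topol.} {\bf 5} (2014), 225--258.

\bibitem[GM5]{GM5} {\sc P. M. Gilmer, G. Masbaum.} An application of TQFT to modular representation theory. {\em Invent. Math.} {\bf 210} (2017), 501--530.

\bibitem[GMW]{GMW} {\sc P. M. Gilmer, G. Masbaum, P. van Wamelen.} Integral bases for TQFT modules and unimodular representations of mapping class groups. {\em Comment. Math. Helv.} {\bf 79} (2004), 260--284.

\bibitem[KS]{KS} {\sc T. Koberda, R. Santharoubane.} Irreducibility of quantum representations of mapping class groups with boundary. arXiv:1701.08901.

\bibitem[Ro]{Ro} {\sc J. D. Roberts.} Irreducibility of some quantum representations of mapping class groups. {\em J. Knot Theory Ramifications} {\bf 10} (2001), 763--767.

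\bibitem[Ts]{Ts} {\sc S. Tsuji.} Dehn twists on Kauffman bracket skein algebras. arXiv:1510.05139.

\end{thebibliography}
\end{document}
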